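\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\jb}[1]{\langle{#1}\rangle}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\e}{\mathrm{e}}
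\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Optimal norm resolvent estimates for discretized\\ Fourier multipliers with unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the optimal exponent in the theorem of Cornean, Garde, and Jensen on lattice approximation of a Fourier multiplier plus a potential. The result holds for all growth orders $\alpha>0$ of the symbol and $\beta\geq\alpha-1$ of its gradient, and the potential may grow exponentially. For $\beta<\alpha$ the same exponent holds for the rough unbounded potentials of Nakamura and Tadano. A counterexample shows that this extension fails for every $\beta\geq\alpha$. We also prove that convergence without a rate is equivalent to a condition on the Riemann sums of the potential, which does not involve the symbol.
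\end{abstract}

{\small\noindent\textbf{Keywords:} continuum limit, norm resolvent convergence, Fourier multiplier, unbounded potential.

\noindent\textbf{2020 Mathematics Subject Classification:} 47A10, 47A58, 42B15.}

\section{Introduction}

Let $\cH=L^2(\bR^d)$, and for $0<h\leq1$ let $\cH_h$ be the space of functions on $h\bZ^d$ with $\norm{v}^2=h^d\sum_y|v(y)|^2<\infty$. The Fourier transforms
\[
\widehat u(\xi)=(2\pi)^{-d/2}\int\e^{-\I x\cdot\xi}u(x)\di x,\qquad
\widehat v(\xi)=(2\pi)^{-d/2}h^d\sum_{y\in h\bZ^d}\e^{-\I y\cdot\xi}v(y)
\]
are unitary onto $L^2(\bR^d)$ and $L^2(\bT_h)$, where $\bT_h=[-\pi/h,\pi/h]^d$. On either space $p(D)$ is the multiplier with symbol $p$. We put $\jb\xi=(1+|\xi|^2)^{1/2}$.

A symbol $G$ which is even in each variable is discretized by
\[
G_h=G\circ s_h,\qquad s_h(\xi)=\bigl(\tfrac2h\sin\tfrac{h\xi_1}2,\dots,\tfrac2h\sin\tfrac{h\xi_d}2\bigr),
\]
and a potential $V$ is discretized by restriction to $h\bZ^d$. We compare the form sums
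\[
H=G(D)+V\ \text{ on }\cH,\qquad H_h=G_h(D)+V\ \text{ on }\cH_h.
\]
As in \cite{CGJ}, the spaces are related by
\[
(J_hv)(x)=\sum_{y\in h\bZ^d}v(y)\varphi_0\bigl(\tfrac{x-y}h\bigr),\qquad
(K_hu)(y)=h^{-d}\int\overline{\psi_0\bigl(\tfrac{x-y}h\bigr)}u(x)\di x,
\]
and the quantity of interest is
\[
E_h(z)=\norm{J_h(H_h-z)^{-1}K_h-(H-z)^{-1}},\qquad z\in\bC\setminus\bR.
\]

\begin{assumption}\label{as:J}
The integer translates of $\varphi_0$ and $\psi_0$ are biorthogonal Riesz sequences. The functions $\widehat\varphi_0$, $\widehat\psi_0$ are bounded and supported in $[-3\pi/2,3\pi/2]^d$, and $|\widehat\psi_0(\xi)-\widehat\psi_0(0)|\leq C|\xi|^\nu$ for some $\nu>0$.
\end{assumption}

\begin{assumption}\label{as:G}
Let $\alpha>0$ and $\beta\geq\alpha-1$. The symbol $G\geq0$ is continuous, even in each variable, and $C^1$ away from the origin. For some $c,C>0$,
\[
G(\xi)\geq c|\xi|^\alpha\ \text{ for large }|\xi|,\qquad |\xi||\nabla G(\xi)|\leq C\jb\xi^{1+\beta}\ \text{ for }\xi\neq0.
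\]
\end{assumption}

For $0<\theta\leq1$ let $C^\theta$ denote the real, bounded, uniformly H\"older continuous functions of order $\theta$. For $1<\theta\leq2$ it denotes the real bounded functions with first derivatives in $C^{\theta-1}$. A Borel function $U\geq1$ is called \emph{moderate} if $U(x)\leq CU(y)$ whenever $|x-y|\leq1$.

\begin{assumption}\label{as:V}
Let $0<\theta\leq2$. One of the following holds.
\begin{itemize}
\item[(a)] $\beta<\alpha$, and for some $\mu\in\bR$ the function $V+\mu$ is moderate and $(V+\mu)^{-1}\in C^\theta$.
\item[(b)] $V-W\in C^\theta$ for a smooth $W\geq1$, each of whose derivatives is bounded by a constant times $W$.
\end{itemize}
\end{assumption}

Case (b) puts no condition on $\beta$, and with $W=1$ it contains all $V\in C^\theta$. Our main result is the following.

\begin{theorem}\label{thm:A}
Let Assumptions~{\rm\ref{as:J}--\ref{as:V}} hold, and set
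\[
\gamma_0=\min\Bigl\{2,\frac{2\alpha}{3+\beta-\alpha}\Bigr\},\qquad \gamma=\min\{\gamma_0,\theta,\nu\}.
\]
For every compact $K\subset\bC\setminus\bR$ there are $C,h_0>0$ with
\[
E_h(z)\leq Ch^\gamma,\qquad z\in K,\quad 0<h\leq h_0.
\]
\end{theorem}

The exponent cannot be raised, and the condition $\beta<\alpha$ in (a) cannot be relaxed.

\begin{theorem}\label{thm:B}
Fix $d\geq1$, $z\in\bC\setminus\bR$, $\alpha>0$, and $\beta\geq\alpha-1$.
\begin{itemize}
\item[\rm(i)] For all $\theta\in(0,2]$ and $\nu>0$ there are $\varphi_0,\psi_0,G$ satisfying Assumptions~{\rm\ref{as:J}} and~{\rm\ref{as:G}}, and $V\in C^\theta$, such that $E_h(z)$ is not $O(h^{\gamma'})$ for any $\gamma'>\gamma$.
\item[\rm(ii)] Let $\beta\geq\alpha$ and $0<\theta\leq\min\{1,\alpha\}$, and let Assumption~{\rm\ref{as:J}} hold. There are $G$ satisfying Assumption~{\rm\ref{as:G}}, a moderate $V$ with $1/V\in C^\theta$, and $\eps>0$, such that $E_h(z)>h^{\theta-\eps}$ along a sequence $h\to0$.
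\end{itemize}
\end{theorem}

Since $\gamma=\theta$ for small $\theta$, part (ii) shows that case (a) of Theorem~\ref{thm:A} would be false for every $\beta\geq\alpha$. We do not determine the best rate for such rough potentials when $\beta\geq\alpha$. Convergence itself persists, and it can be characterized. Put
\[
\Omega_M=\{x:V(x)\leq M\},\qquad \Lambda_h(\chi)=h^d\sum_{y\in h\bZ^d}V(y)\chi(y)-\int V\chi\di x.
\]

\begin{theorem}\label{thm:C}
Let Assumption~{\rm\ref{as:J}} hold. Let $G\geq1$ be continuous, even in each variable, polynomially bounded, and such that $G(\xi)\to\infty$ as $|\xi|\to\infty$. Let $V\colon\bR^d\to[1,\infty)$ be a Borel function. Suppose that either
\begin{itemize}
\item[\rm(i)] $V$ is moderate, or
\item[\rm(ii)] $G(\xi+\eta)\leq C\jb\eta^CG(\xi)$, and $V$ is bounded on the unit neighbourhood of each $\Omega_M$.
\end{itemize}
Then, for any $z\in\bC\setminus\bR$, we have $E_h(z)\to0$ as $h\to0$ if and only if
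\begin{equation}\label{riemann}
\lim_{h\to0}\,\sup_{y\in\Omega_M}|\Lambda_h(\chi(\cdot-y))|=0\qquad\text{for all }M>\inf V\text{ and }\chi\in C_0^\infty(\bR^d).
\end{equation}
\end{theorem}

Here are some examples. In the rates we take $\nu\geq2$, which is allowed for the systems constructed in \cite[Section~2.1]{CGJ}.
\begin{itemize}
\item For $(-\Delta)^{s/2}$, $s>0$, we have $\alpha=s$ and $\beta=s-1$. Both classes of potentials are admitted and the rate is $h^{\min\{s,\theta\}}$. It is $h^{\min\{s,2\}}$ for $V=|x|^p$, $p\geq2$, and for $V=\cosh|x|$.
\item For $\sqrt{-\Delta+m^2}-m$ both classes are admitted and the rate is $h^{\min\{1,\theta\}}$.
\item For these multipliers Theorem~\ref{thm:C} gives convergence for every locally Riemann integrable $V$ which is periodic or tends to $+\infty$, however fast.
\end{itemize}

The closest earlier result is \cite[Theorem~4.4]{CGJ}. It concerns bounded $V\in C^\theta$ with $\theta\leq1$, and three classes of symbols, all of which satisfy Assumption~\ref{as:G}. Its main class requires $\alpha>\frac12$ and $1+\beta<2\alpha\leq3+\beta$. The exponent obtained there is
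\[
\min\{2\alpha-1,\,2\alpha-\beta-1,\,\theta'\},\qquad \frac1{\theta'}=\frac1\theta+\frac1{\tau-d},
\]
under the hypothesis $|\psi_0(x)|\leq C\jb x^{-\tau}$, $\tau>d$. This hypothesis allows any $\nu\leq1$ with $\nu<\tau-d$, so we can arrange $\min\{\theta,\nu\}>\theta'$. Moreover, in that range
\[
\gamma_0-(2\alpha-\beta-1)=\frac{(1+\beta-\alpha)(3+\beta-2\alpha)}{3+\beta-\alpha}\geq0.
\]
The introduction of \cite{CGJ} doubts that a statement for unbounded potentials can cover all these multipliers. Theorem~\ref{thm:A} in case (b) and Theorem~\ref{thm:C}(i) are such statements.

For the Laplacian, Nakamura and Tadano \cite{NT} proved convergence when $V+\mu$ is moderate with uniformly continuous reciprocal. They obtained every exponent below $\theta$ when the reciprocal is in $C^\theta$, $\theta\leq1$. Their hypothesis implies \eqref{riemann}. In case (a) we follow their strategy of showing that $V$ is $H_h$-bounded uniformly in $h$ and then using the regularity of $1/V$. Their proof of the relative bound is specific to the Laplacian, and we replace it by an averaged localization argument. Other lattices and second order elliptic operators are treated in \cite{MNT}, Dirac operators in \cite{CGJ2}, half-spaces in \cite{CGJ3}, and scattering solutions in \cite{IJ}.

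Section~\ref{sec:bi} removes the dependence on $J_h$ and $K_h$ and introduces local discretization operators. Section~\ref{sec:mult} contains the estimates of symbols. Theorems~\ref{thm:A}, \ref{thm:C}, and \ref{thm:B} are proved in sections~\ref{sec:pot}, \ref{sec:crit}, and \ref{sec:opt}, in this order. Section~\ref{sec:spec} records a consequence for spectra.

\section{Biorthogonal systems}\label{sec:bi}

Adding constants to $G$ and $V$ only shifts $z$, so from now on $G\geq1$ and $V\geq1$. We write $R=H^{-1}$ and $R_h=H_h^{-1}$, and $\fh$, $\fh_h$ for the forms of $H$, $H_h$. When the value $h=0$ is allowed it refers to the continuum, with $s_0(\xi)=\xi$. Constants never depend on $h$. Set
\[
\lambda_h(\xi)=\jb{s_h(\xi)},\qquad \norm u_a=\norm{\lambda_h(D)^au},\qquad 0\leq h\leq1.
\]
The maps $s_h$ and $\lambda_h$ are $1$-Lipschitz. We have $\lambda_h\leq\jb\xi$ everywhere and $\lambda_h\asymp\jb\xi$ on $\bT_h$.

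Let $[p]u$ be the restriction of $p(D)u$ to $h\bZ^d$. Then
$\ip v{[p]u}=\int_{\bR^d}\overline{\widehat v}\,p\,\widehat u\di\xi$.
Since $\widehat v$ is periodic, the Cauchy--Schwarz inequality gives, for $a,b\in\bR$,
\begin{equation}\label{basic}
|p(\xi)|\leq A\lambda_h(\xi)^a\jb\xi^b\jb{h\xi}^{-d}
\quad\Longrightarrow\quad
|\ip v{[p]u}|\leq CA\norm v_a\norm u_b.
\end{equation}
The operator $S_h=[1_{\bT_h}]$ satisfies $S_hS_h^*=I$ and $S_h^*S_h=1_{\bT_h}(D)$. Define
\[
\tE_h=\norm{S_h^*R_hS_h-R},\qquad \delta_h=\norm{\min\{1,|hD|\}^\nu R}.
\]

\begin{proposition}\label{prop:reduce}
Under Assumption~{\rm\ref{as:J}}, locally uniformly in $z\in\bC\setminus\bR$,
\[
E_h(z)\leq C(\tE_h+\delta_h),\qquad \tE_h\leq C(E_h(z)+\delta_h).
\]
\end{proposition}
\begin{proof}
Put $R(z)=(H-z)^{-1}$ and $\tR_h(z)=S_h^*(H_h-z)^{-1}S_h$. Then
\begin{equation}\label{changez}
\tR_h(z)-R(z)=(I+z\tR_h(z))\,(\tR_h(0)-R)\,(I+zR(z)).
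\end{equation}
The outer factors have the inverses $I-z\tR_h(0)$ and $I-zR$. Hence the norm of \eqref{changez} is comparable to $\tE_h$.

Let $a=(2\pi)^{d/2}\widehat\varphi_0$ and $b=(2\pi)^{d/2}\overline{\widehat\psi_0}$. Then $J_h^*=[\overline{a}(h\cdot)]$ and $K_h=[b(h\cdot)]$. Biorthogonality means $K_hJ_h=I$, that is, $\sum_k(ab)(\xi+2\pi k)=1$ a.e. By the support condition, $ab=1$ a.e.\ on $[-\pi/2,\pi/2]^d$. In particular $b(0)\neq0$, and after multiplying $a$ and $b$ by reciprocal constants we have $|a-1|+|b-1|\leq C|\xi|^\nu$ a.e.

The operators $X=J_hS_h$ and $Y=S_h^*K_h$ are uniformly bounded. On functions with frequencies in $\frac12\bT_h$, the operators $X,Y,X^*,Y^*$ act as $a(hD)$, $b(hD)$, $\overline a(hD)$, $\overline b(hD)$. Therefore $\norm{(Z-I)R}\leq C\delta_h$ when $Z$ is any of the four, and the same holds with $R(z)$ or $R(\overline z)$ in place of $R$. Both claims follow, since $T=J_h(H_h-z)^{-1}K_h$ satisfies $T=X\tR_h(z)Y$ and $\tR_h(z)=YTX$.
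\end{proof}

Exponentially growing potentials call for compactly supported kernels. We use kernels satisfying the Strang--Fix conditions \cite{SF}.

\begin{lemma}\label{lem:r}
For each integer $N\geq1$ there is $\rho\in C_0^\infty(\bR^d)$ such that $r=(2\pi)^{d/2}\widehat\rho$ satisfies $r(\xi)=1+O(|\xi|^{N+1})$ and, for $0\leq a\leq N$,
\begin{align}
|r(h\xi)-1_{\bT_h}(\xi)|+|(\nabla r)(h\xi)|&\leq C(h\lambda_h(\xi))^a\jb{h\xi}^{-d},\label{r1}\\
|r(h\xi)|&\leq C(\lambda_h(\xi)/\jb\xi)^a\jb{h\xi}^{-d}.\label{r2}
\end{align}
\end{lemma}
\begin{proof}
Multiply the Fourier transform of a test function with non-zero integral by $\prod_i(\sin(\xi_i/2)/\xi_i)^{N+1}$. Multiply the result by the Taylor polynomial of degree $N$ at $0$ of its reciprocal. This gives the transform $r$ of a test function, such that $r-1$ vanishes to order $N+1$ at $0$, and $r$ does so at the other points of $2\pi\bZ^d$. As $r$ is a Schwartz function, Taylor's formula bounds the left side of \eqref{r1} by
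\[
C\dist(h\xi,2\pi\bZ^d)^a\jb{h\xi}^{-d-N}\leq C(h\lambda_h)^a\jb{h\xi}^{-d-N}.
\]
This proves \eqref{r1}. It also proves \eqref{r2} outside $\bT_h$, because $\jb{h\xi}\geq h\jb\xi$. On $\bT_h$, \eqref{r2} only asserts that $r$ is bounded.
\end{proof}

We set $P_h=[r(h\cdot)]$. Its kernel is $\rho_h(y-x)$, where $\rho_h=h^{-d}\rho(\cdot/h)$. We shall use Schur's test in the following form. If $h\leq t\leq1$, a kernel bounded by $Ct^{-d}1_{\{|x-y|\leq Ct\}}$ defines a uniformly bounded operator $\cH\to\cH_h$. The same is true when both spaces are weighted by a moderate function.

\section{Estimates for Fourier multipliers}\label{sec:mult}

Let Assumption~\ref{as:G} hold, and take $N\geq\alpha$ in Lemma~\ref{lem:r}. When $\beta>\alpha-1$, the symbol $G_h$ may cease to approximate $G$ well below the frequency $1/h$. We therefore cut off at the frequency $1/t$, and define
\[
t=h^{2/(3+\beta-\alpha)}\in[h,1],\qquad q(\xi)=r(h\xi)r(t\xi),\qquad Q_h=[q].
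\]
Note that $h^{\gamma_0}=\max\{h^2,t^\alpha\}\geq h^\alpha$. The kernel of $Q_h$ is $(\rho_h*\rho_t)(y-x)$.

\begin{proposition}\label{prop:q}
For all $\xi\in\bR^d$,
\begin{align}
|q-1_{\bT_h}|+|\nabla q|&\leq Ct^\alpha\lambda_h^\alpha\jb{h\xi}^{-d},\label{q1}\\
|G-G_h|&\leq Ch^2\jb\xi^{3+\beta},\label{q2}\\
|q\,(G-G_h)|&\leq Ch^{\gamma_0}\lambda_h^\alpha\jb\xi^\alpha\jb{h\xi}^{-d}.\label{q3}
\end{align}
\end{proposition}
\begin{proof}
We have $|r(t\xi)-1|+|(\nabla r)(t\xi)|\leq Ct^\alpha\jb\xi^\alpha$. Together with \eqref{r1} and \eqref{r2} for $a=\alpha$, this gives \eqref{q1}.

For $\xi\in\bT_h$ the segment from $\xi$ to $s_h(\xi)$ has length at most $h^2|\xi|^3$ and lies in $\{2|\xi|/\pi\leq|\eta|\leq|\xi|\}$. So \eqref{q2} follows from the bound on $\nabla G$. Outside $\bT_h$ it follows from $G+G_h\leq C\jb\xi^{1+\beta}$ and $h|\xi|\geq1$.

Finally, $r$ decays rapidly and $h^2=t^{3+\beta-\alpha}$, so
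\[
h^2\jb\xi^{3+\beta-2\alpha}|r(t\xi)|\leq Ch^2\max\{1,t^{2\alpha-3-\beta}\}=Ch^{\gamma_0}.
\]
Combined with \eqref{q2} and \eqref{r2}, this is \eqref{q3}.
\end{proof}

By \eqref{basic}, \eqref{r1}, and \eqref{q1}, both $B=P_h$ and $B=Q_h$ satisfy
\begin{equation}\label{BS}
\norm{(B-S_h)u}\leq Ct^\alpha\norm u_\alpha,\qquad \norm{(B-S_h)^*v}\leq Ct^\alpha\norm v_\alpha.
\end{equation}

The next two lemmas move functions of $x$ past multipliers. They do not involve $G$.

\begin{lemma}\label{lem:mult}
Let $0\leq h\leq1$. Let $m>0$ satisfy $m(\xi+\eta)\leq C_0\jb\eta^{C_0}m(\xi)$, and be $(2\pi/h)\bZ^d$-periodic if $h>0$. There are $C$ and $k$, depending only on $C_0$ and $d$, such that for smooth $a$ on $\bR^d$,
\[
\norm{m(D)(au)}\leq C\norm a_{W^{k,\infty}}\norm{m(D)u}.
\]
\end{lemma}
\begin{proof}
A smooth partition of unity in frequency gives $a=\sum_{l\in\bZ^d}a^{(l)}$, where $a^{(l)}$ has frequencies in $l+[-1,1]^d$ and $\norm{a^{(l)}}_\infty\leq C\jb l^{-k}\norm a_{W^{k,\infty}}$. Tile $\bT_h$ (or $\bR^d$) by cubes $\Gamma$ of side between $1$ and $2$, and split $u=\sum u_\Gamma$ accordingly in frequency. For fixed $l$ the functions $a^{(l)}u_\Gamma$ have frequencies in $\Gamma+l+[-1,1]^d$, modulo the period. These sets have bounded overlap, and $m\leq C\jb l^{C_0}\inf_\Gamma m$ on them. Hence
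$\norm{m(D)(a^{(l)}u)}\leq C\jb l^{C_0}\norm{a^{(l)}}_\infty\norm{m(D)u}$.
Take $k>C_0+d$ and sum over $l$.
\end{proof}

\begin{lemma}\label{lem:conj}
Let $w>0$ be smooth, with all derivatives of $\log w$ of positive order bounded. There are smooth functions $a_l$, $l\in\bZ^d$, with $\norm{a_l}_{W^{k,\infty}}\leq C_k\jb l^{-k}$ for all $k$, such that
\[
w\,p(D)\,w^{-1}-p(D)=\sum_la_l\bigl(p(D-l)-p(D)\bigr)
\]
whenever $p(D)$ is convolution with a finite measure supported in the unit ball of $\bR^d$ or of $h\bZ^d$.
\end{lemma}
\begin{proof}
Multiply $w(x)/w(x-y)$ by a cut-off in $y$ which equals $1$ for $|y|\leq1$ and is supported in $(-\pi,\pi)^d$. All derivatives of the product are bounded. Its Fourier series in $y$ gives $w(x)/w(x-y)=\sum_la_l(x)\e^{\I l\cdot y}$ for $|y|\leq1$, with the stated bounds. Setting $y=0$ shows $\sum a_l=1$. Multiplying the measure by $\e^{\I l\cdot y}$ changes $p$ into $p(\cdot-l)$.
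\end{proof}

\section{Adding a potential}\label{sec:pot}

Let Assumptions~\ref{as:G} and~\ref{as:V} hold. After adding a constant we can write
\[
V=W+U,\qquad U\text{ moderate},\qquad 1/U\in C^\theta,
\]
where $W=0$ in case (a) and $U$ is bounded in case (b). In both cases $V$ is moderate and $G_h\geq c\lambda_h^\alpha$. We begin with two a priori estimates. For differential operators, estimates like the first are known as separation properties \cite{EG}.

\begin{proposition}\label{prop:sep}
If $\beta<\alpha$ and $V$ is moderate, then
\[
\norm{R_hf}_\alpha+\norm{VR_hf}\leq C\norm f,\qquad 0\leq h\leq1.
\]
\end{proposition}
\begin{proof}
The truncations $\min\{V,n\}$ are moderate with the same constant as $V$. By monotone convergence of forms the corresponding resolvents converge strongly to $R_h$. By Fatou's lemma it is thus enough to treat bounded $V$, with a constant independent of $\sup V$.

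Put $b=\max\{\beta,0\}<\alpha$. Up to a bounded function, $G$ has gradient $O(\jb\xi^b)$. Since $s_h$ is $1$-Lipschitz,
\begin{equation}\label{incr}
|G_h(\xi+\eta)-G_h(\xi)|\leq C\jb\eta^{1+b}\lambda_h(\xi)^b.
\end{equation}
Let $u=R_hf$. Take a real $\chi\in C_0^\infty$ supported in the unit ball with $\int\chi^2=1$, and set $\chi_y=\chi(\cdot-y)$ for $y\in\bR^d$. On the lattice as well as in the continuum,
\[
[G_h(D),\chi_y]u=(2\pi)^{-d/2}\int\e^{-\I y\cdot\eta}\,\widehat\chi(\eta)\,\e^{\I x\cdot\eta}\bigl(G_h(D+\eta)-G_h(D)\bigr)u\di\eta.
\]
Plancherel's theorem in $y$, for Hilbert space valued functions, and \eqref{incr} yield
\[
\int\norm{[G_h(D),\chi_y]u}^2\di y=\int|\widehat\chi(\eta)|^2\norm{(G_h(D+\eta)-G_h(D))u}^2\di\eta\leq C\norm u_b^2.
\]
As $V$ is moderate, $V(y)\norm{\chi_yu}^2\leq C\ip{\chi_yu}{H_h\chi_yu}$. Therefore
\[
\norm{\chi_yVu}\leq CV(y)\norm{\chi_yu}\leq C\bigl(\norm{\chi_yf}+\norm{[G_h(D),\chi_y]u}\bigr).
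\]
Squaring and integrating in $y$ gives $\norm{Vu}\leq C(\norm f+\norm u_b)$. The equation $G_h(D)u=f-Vu$ gives the same bound for $\norm u_\alpha$. Finally $\norm u_b\leq\eps\norm u_\alpha+C_\eps\norm f$, because $b<\alpha$.
\end{proof}

The proof of Theorem~\ref{thm:B}(ii) shows that $V$ need not be $H$-bounded when $\beta\geq\alpha$. The following substitute uses only the lower bound on the symbol.

\begin{proposition}\label{prop:smooth}
In case {\rm(b)}, with $w=W^{1/2}$,
\[
\norm{R_hf}_\alpha+\norm{wR_hf}_{\alpha/2}\leq C\norm f,\qquad 0\leq h\leq1.
\]
\end{proposition}
\begin{proof}
Let $m=\min\{\lambda_h,n\}$, $n\geq1$. The constants below do not depend on $n$. Since $m\geq1$ is $1$-Lipschitz, $m(\xi+\eta)\leq(1+|\eta|)m(\xi)$. Choose a Schwartz function $\phi\geq0$ with integral $1$ and with $\widehat\phi$ supported in the unit ball. Then $L=\phi*m^\alpha$ satisfies
\[
L\asymp m^\alpha,\qquad |L(\xi-l)-L(\xi)|\leq C\jb l^{\alpha+2}m(\xi)^{\alpha-1}.
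\]
Moreover, $L(D)$ is convolution with a finite measure in the unit ball; for $h=0$ note that $m^\alpha-n^\alpha$ has compact support. Thus $L(D)$ preserves the form domain of $H_h$.

Let $u=R_hf$ and $\tilde u=wu$, so that $\norm u,\norm{\tilde u}\leq\norm f$. Testing the equation with $L(D)u$ gives
\begin{equation}\label{test}
\ip{L(D)u}{G_h(D)u}+\re\ip{wL(D)w^{-1}\tilde u}{\tilde u}=\re\ip{L(D)u}{f-Uu},
\end{equation}
where the first term is understood as a form. This term is at least $c\norm{m(D)^\alpha u}^2$, and the right side is at most $C\norm{m(D)^\alpha u}\norm f$. By Lemmas~\ref{lem:conj} and~\ref{lem:mult},
\[
|\ip{(wL(D)w^{-1}-L(D))\tilde u}{\tilde u}|\leq C\norm{m(D)^{\alpha/2-1}\tilde u}\,\norm{m(D)^{\alpha/2}\tilde u}.
\]
Since $m^{\alpha-2}\leq\eps m^\alpha+C_\eps$, the second term in \eqref{test} is at least $c\norm{m(D)^{\alpha/2}\tilde u}^2-C\norm{\tilde u}^2$. We obtain $\norm{m(D)^\alpha u}+\norm{m(D)^{\alpha/2}\tilde u}\leq C\norm f$. Now let $n\to\infty$.
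\end{proof}

We next estimate the error made by sampling the potential.

\begin{proposition}\label{prop:cons}
For all sufficiently small $h$,
\begin{equation}\label{consU}
|\ip v{(Q_hU-UQ_h)u}|\leq C(t^\alpha+h^\theta)\bigl(\norm v_\alpha+\norm{Uv}\bigr)\bigl(\norm u_\alpha+\norm{Uu}\bigr).
\end{equation}
In case {\rm(b)} we also have
\begin{equation}\label{consW}
|\ip v{(Q_hW-WQ_h)u}|\leq Ct^\alpha\norm{wv}_{\alpha/2}\norm{wu}_{\alpha/2}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{BS} we may replace $Q_h$ by $P_h$ in \eqref{consU}. The kernel to be estimated is then $\rho_h(y-x)(U(x)-U(y))$, and $|x-y|\leq Ch$ on its support. If $\theta\leq1$, then $|U(x)-U(y)|\leq Ch^\theta U(x)U(y)$ there, and Schur's test applies.

Let $\theta>1$ and $\omega=1/U$. We have $0\leq\omega(y)+\nabla\omega(y)\cdot\zeta+C|\zeta|^\theta$ for all $\zeta$. Taking $|\zeta|=\omega(y)^{1/\theta}$ gives $|\nabla\omega|\leq C\omega^{1-1/\theta}$. We claim that
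\[
(\omega(x)-\omega(y))^2\leq Ch^\theta\omega(y),\qquad |x-y|\leq Ch.
\]
If $\omega(y)\leq h^\theta$, this holds because $U$ is moderate. Otherwise the left side is at most $Ch^2\omega(y)^{2-2/\theta}\leq Ch^\theta\omega(y)$. The identity
\[
U(x)-U(y)=-U(y)^2(\omega(x)-\omega(y))+U(x)U(y)^2(\omega(x)-\omega(y))^2
\]
now gives
\[
U(x)-U(y)=\nabla U(y)\cdot(x-y)+O\bigl(h^\theta U(x)U(y)\bigr).
\]
The remainder is handled by Schur's test. The linear term contributes $-h\sum_i(\partial_iU)P^{(i)}$, where $P^{(i)}=[\I(\partial_ir)(h\cdot)]$ is built from $x_i\rho$ in place of $\rho$. We have $\norm{P^{(i)}u}\leq Ch^\alpha\norm u_\alpha$ by \eqref{r1}, and $\norm{UP^{(i)}u}\leq C\norm{Uu}$ by Schur's test. Since
\[
h|\nabla U|\leq CU\cdot hU^{1/\theta}\leq CU(1+h^\theta U),
\]
the contribution is at most $C\norm{Uv}(h^\alpha\norm u_\alpha+h^\theta\norm{Uu})$. This proves \eqref{consU}.

The pairing in \eqref{consW} equals $\ip{wv}{(w^{-1}Q_hw-wQ_hw^{-1})wu}$. For small $h$ the function $\rho_h*\rho_t$ is supported in the unit ball. Apply Lemma~\ref{lem:conj} to $q(D)$, with the weights $w^{-1}$ and $w$, and restrict to the lattice. This gives
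\[
w^{-1}Q_hw-wQ_hw^{-1}=\sum_la_l\,[q(\cdot-l)-q],
\]
with $a_l$ decreasing rapidly in every $W^{k,\infty}$. By \eqref{q1},
\[
|q(\xi-l)-q(\xi)|\leq C\jb l^{1+\alpha+d}\,t^\alpha\lambda_h^{\alpha/2}\jb\xi^{\alpha/2}\jb{h\xi}^{-d}.
\]
Now \eqref{consW} follows from \eqref{basic} and Lemma~\ref{lem:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $f\in\cH$ and $g\in\cH_h$ be unit vectors, and put $u=Rf$, $v=R_hg$. By Proposition~\ref{prop:sep} or~\ref{prop:smooth}, all norms on the right in Proposition~\ref{prop:cons} are uniformly bounded.

By Schur's test $V^{1/2}Q_hu$ and $V^{1/2}Q_h^*v$ are square integrable. Also $Q_h^*v$ lies in every Sobolev space, since $q$ decays rapidly. Hence $Q_hu$ and $Q_h^*v$ belong to the form domains, and
\begin{align*}
\ip g{(R_hQ_h-Q_hR)f}&=\fh(Q_h^*v,u)-\fh_h(v,Q_hu)\\
&=\ip v{[q(G-G_h)]u}+\ip v{(Q_hV-VQ_h)u}.
\end{align*}
This is $O(h^{\gamma_0}+h^\theta)$ by \eqref{basic}, \eqref{q3}, and Proposition~\ref{prop:cons}. By \eqref{BS}, the same bound holds for $\norm{R_hS_h-S_hR}$. Since $\norm{(I-S_h^*S_h)R}\leq Ch^\alpha$, we conclude that
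\begin{equation}\label{main}
\tE_h\leq Ch^{\min\{\gamma_0,\theta\}}.
\end{equation}
Finally $\delta_h\leq Ch^{\min\{\nu,\alpha\}}$ and $\gamma_0\leq\alpha$, so Proposition~\ref{prop:reduce} completes the proof.
\end{proof}

\begin{remark}
For constant $V$ the condition involving $\nu$ is not needed, and $E_h(z)\leq Ch^{\gamma_0}$. Indeed, in the proof of Proposition~\ref{prop:reduce} the operator $XR(z)Y-R(z)$ then vanishes on frequencies in $\frac12\bT_h$. It is $O(h^\alpha)$ on the orthogonal complement, which $Y$ leaves invariant.
\end{remark}

\section{A criterion for convergence}\label{sec:crit}

Here we assume the hypotheses of Theorem~\ref{thm:C}. In both cases the set of points within a fixed distance of $\Omega_M$ lies in some $\Omega_{M'}$. Fix an integer $N\geq d+2$ with $G\leq C\jb\xi^N$, and use it in Lemma~\ref{lem:r}. For $0\leq h\leq1$ consider the convex sets
\[
\cN_h(M)=\{u:\ \norm u_N\leq M,\ u=0\text{ outside }\Omega_M\}.
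\]
Their elements satisfy $\norm{H_hu}\leq C_M$. The next lemma takes the place of the a priori estimates. Its proof uses the averaging device from the Banach--Saks theorem.

\begin{lemma}\label{lem:approx}
For every $\eps>0$ there are $M$ and $h_1>0$ with the following property. If $0\leq h\leq h_1$ and $\norm f\leq1$, then $\fh_h(R_hf-\overline u)\leq\eps$ for some $\overline u\in\cN_h(M)$.
\end{lemma}
\begin{proof}
Let $u=R_hf$, so $\fh_h(u)\leq1$. We first show that there is $C_1$ such that, for every $\eta>0$, there is $M(\eta)$ for which one can find
\begin{equation}\label{weakapp}
\tilde u\in\cN_h(M(\eta)),\qquad \norm{u-\tilde u}\leq\eta,\qquad \fh_h(\tilde u)\leq C_1,
\end{equation}
whenever $h$ is small in terms of $\eta$.

For $h\leq\delta\leq1$ let $A_\delta$ be the $N$th power of the operator which averages translates over $[0,\delta)^d$, or over the lattice points of this cube if $h>0$. Its symbol $a_\delta$ satisfies
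\[
|a_\delta|\leq\min\{1,C(\delta\lambda_h)^{-N}\},\qquad |1-a_\delta|\leq C\delta\lambda_h.
\]
Since $G\to\infty$, we get $|1-a_\delta|\leq\omega(\delta)G_h^{1/2}$, where $\omega(\delta)\to0$ as $\delta\to0$. Let $0\leq\chi_T\leq1$ be smooth, equal to $1$ on $\Omega_T$ and supported in its unit neighbourhood, with derivatives bounded independently of $T$. Put $\tilde u=A_\delta\chi_Tu$. Then $\tilde u\in\cN_h(M)$ with $M$ depending only on $\delta$ and $T$, and
\[
\norm{u-\tilde u}\leq\omega(\delta)+T^{-1/2}.
\]
In case (i) we have $\norm{V^{1/2}\tilde u}\leq C$. Writing $\tilde u=A_\delta u-A_\delta(1-\chi_T)u$ gives $\norm{G_h(D)^{1/2}\tilde u}\leq1+C\delta^{-N}T^{-1/2}$. We choose first $\delta$ small and then $T$ large. In case (ii), Lemma~\ref{lem:mult} gives $\norm{G_h(D)^{1/2}\tilde u}\leq\norm{G_h(D)^{1/2}\chi_Tu}\leq C$. Writing $\tilde u=\chi_Tu-(1-A_\delta)\chi_Tu$ gives $\norm{V^{1/2}\tilde u}\leq1+C_T\omega(\delta)$. We choose first $T$ large and then $\delta$ small. This proves \eqref{weakapp}.

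Fix $n$. Let $u_1,\dots,u_n$ be given by \eqref{weakapp} with accuracies $\eta_1,\dots,\eta_n$. For $i<j$,
\[
|\fh_h(u-u_i,u-u_j)|=|\ip{f-H_hu_i}{u-u_j}|\leq(1+C_{M(\eta_i)})\eta_j.
\]
Choose the $\eta_j$ successively, independently of $f$ and $h$, so that this is at most $1/n$. The mean $\overline u$ of the $u_i$ then satisfies $\fh_h(u-\overline u)\leq(3+2C_1)/n$. It lies in $\cN_h(\max_iM(\eta_i))$.
\end{proof}

\begin{lemma}\label{lem:forms}
Assume \eqref{riemann} and fix $M$. Then $\fh_h(v)-\fh(u)\to0$ as $h\to0$, uniformly over $u\in\cN_0(M)$ and $v\in\cN_h(M)$ with $\norm{S_h^*v-u}\leq Mh$.
\end{lemma}
\begin{proof}
In $\int_{\bT_h}G_h|\widehat v|^2$ and $\int G|\widehat u|^2$ the region $|\xi|>T$ contributes $O(T^{-N})$. On $|\xi|\leq T$ we have $G_h\to G$ uniformly and $\widehat v-\widehat u=O(h)$ in $L^2$. This deals with the multipliers.

By \eqref{basic}, $\norm{[1]u-S_hu}\leq Ch^d\norm u_d$. So $v$ differs from the restriction of $u$ by $O(h)$ in $\cH_h$, and the potential terms differ by $\Lambda_h(|u|^2)+O(h)$.

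A partition of unity at unit scale and Sobolev's inequality give $|u|^2=\sum_j\phi_j(\cdot-y_j)$. Here $y_j\in\Omega_M$, the $\phi_j$ are supported in a fixed ball, and $\sum_j\norm{\phi_j}_{W^{1,\infty}}\leq C\norm u_N^2$. On functions supported in any fixed ball, the functionals $\phi\mapsto\Lambda_h(\phi(\cdot-y))$, $y\in\Omega_M$, are uniformly bounded for the supremum norm. By \eqref{riemann} and the Arzel\`a--Ascoli theorem they tend to zero uniformly in $y$ and in $\norm\phi_{W^{1,\infty}}\leq1$. Hence $\Lambda_h(|u|^2)\to0$ uniformly.
\end{proof}

\begin{lemma}\label{lem:nec}
For each $M$ and $\chi\in C_0^\infty(\bR^d)$,
\[
\sup_{y\in\Omega_M}|\Lambda_h(\chi(\cdot-y))|\leq C\tE_h+o(1),\qquad h\to0.
\]
Under Assumption~{\rm\ref{as:G}} the last term is $O(h^2)$.
\end{lemma}
\begin{proof}
Take $\chi'\in C_0^\infty$ equal to $1$ on the support of $\chi$. Let $u=\chi(\cdot-y)$ and $u'=\chi'(\cdot-y)$, and let $u_h,u_h'$ be their restrictions to the lattice. The norms of $Hu$ and $H_hu_h'$ are bounded uniformly in $h$ and $y\in\Omega_M$. By Poisson summation, restriction changes the Fourier transforms on $\bT_h$ by $O(h^k)$ for every $k$. Therefore
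\begin{align*}
\ip{H_hu_h'}{(R_hS_h-S_hR)Hu}&=\ip{S_h^*u_h'}{Hu}-\ip{H_hu_h'}{S_hu}\\
&=\int(G-G_h)\,\overline{\widehat{\chi'}}\,\widehat\chi\di\xi-\Lambda_h(u)+O(h^2).
\end{align*}
The left side is $O(\tE_h)$. The integral tends to zero by dominated convergence, and it is $O(h^2)$ when \eqref{q2} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $G(D)^{1/2}R$ is bounded and $G\to\infty$, we have $\delta_h\to0$. By Proposition~\ref{prop:reduce} we may replace $E_h(z)$ by $\tE_h$. Necessity of \eqref{riemann} is then Lemma~\ref{lem:nec}.

Assume \eqref{riemann}. We use the identity
\[
\ip f{Rf}=2\re\ip fu-\fh(u)+\fh(Rf-u),
\]
valid on the form domain, and its lattice version. Let $\norm f\leq1$ and $\eps>0$. Choose $u\in\cN_0(M)$ with $\fh(Rf-u)\leq\eps$ by Lemma~\ref{lem:approx}, and put $v=P_hu$. By \eqref{basic} and Lemma~\ref{lem:r}, the pair $u,v$ satisfies the hypotheses of Lemma~\ref{lem:forms} with a larger $M$. Hence, uniformly in $f$,
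\[
\ip f{Rf}\leq2\re\ip{S_hf}v-\fh_h(v)+\eps+o(1)\leq\ip f{S_h^*R_hS_hf}+\eps+o(1).
\]
Conversely, choose $v\in\cN_h(M)$ with $\fh_h(R_hS_hf-v)\leq\eps$, and put $u=P_h^*v$. Then $\norm u_N\leq C\norm v_N$ by \eqref{r2}, $\norm{u-S_h^*v}\leq Ch$ by \eqref{r1}, and $u$ vanishes outside a fixed neighbourhood of $\Omega_M$. So Lemma~\ref{lem:forms} gives
$\ip f{S_h^*R_hS_hf}\leq\ip f{Rf}+\eps+o(1)$.
Both operators are self-adjoint, and therefore $\tE_h\to0$.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The exponent}

\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(i)}]
Unless stated otherwise we take $G=1+|\xi|^\alpha$, $J_h=S_h^*$, and $K_h=S_h$. These choices are admissible for all $\beta$ and $\nu$, and $E_h(z)\asymp\tE_h$ by \eqref{changez}. Let $e_1$ be the first basis vector.

\emph{The case $\gamma=\gamma_0$.} With $V=1$ we have
\[
\tE_h=\norm{1_{\bT_h}(G_h+1)^{-1}-(G+1)^{-1}}_{L^\infty}.
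\]
The points $\xi=e_1$ and $\xi=4e_1/h$ give $\tE_h\geq ch^{\min\{2,\alpha\}}$. This suffices if $\gamma_0=2$, or if $\delta=1+\beta-\alpha$ is zero.

Otherwise take $G=1+|\xi|^\alpha(2+\cos|\xi|^\delta)$. Let $k=(2\pi n)^{1/\delta}$ and $k'=(2\pi n-\pi)^{1/\delta}$, with $n$ a large integer. Choose $h\in(0,\pi/k)$ with $\frac2h\sin\frac{hk}2=k'$. Then $h^2k^3\asymp k-k'\asymp k^{1-\delta}$. At $\xi=ke_1$ we have $G=1+3k^\alpha$ and $G_h\leq1+k^\alpha$. Thus $\tE_h\geq ck^{-\alpha}\asymp h^{2\alpha/(2+\delta)}=h^{\gamma_0}$.

\emph{The case $\gamma=\theta<\gamma_0$.} Take
\[
V(x)=3+\sum_{n\geq1}n^{-2}2^{-n\theta}\cos(2\pi2^nx_1),
\]
which is in $C^\theta$. Let $\chi$ be a test function with $\widehat\chi\geq0$ and $\widehat\chi(0)>0$. For $h=2^{-n}$, Poisson summation gives
\[
\Lambda_h(\chi)=(2\pi)^{d/2}\sum_{l\neq0}\widehat{V\chi}(2\pi l/h)\geq cn^{-2}h^\theta,
\]
as all contributions are non-negative. Since $\theta<2$, Lemma~\ref{lem:nec} yields $\tE_h\geq cn^{-2}h^\theta$ for large $n$.

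\emph{The case $\gamma=\nu<\gamma_0$.} Take $V=2+\cos x_1$ and
\[
\widehat\psi_0=(2\pi)^{-d/2}(1+|\xi|^\nu)1_{\bT_1},\qquad \widehat\varphi_0=(2\pi)^{-d/2}(1+|\xi|^\nu)^{-1}1_{\bT_1}.
\]
By \eqref{main}, $\tE_h=o(h^\nu)$. So for $f,g$ with compactly supported Fourier transforms,
\[
\ip g{(J_h(H_h-z)^{-1}K_h-R(z))f}=h^\nu\bigl(\ip g{R(z)|D|^\nu f}-\ip{|D|^\nu g}{R(z)f}\bigr)+o(h^\nu).
\]
These functions form a core for $|D|^\nu$. If $E_h(z)=o(h^\nu)$, it follows that $R(z)$ commutes with $|D|^\nu$. Then $H$, and hence $V$, commutes with the projection $1_{\{|\xi|\leq1\}}(D)$. This is false.
\end{proof}

\subsection{The threshold $\beta=\alpha$}

We construct a function $u$ in the domain of $H$ for which $Vu$ resembles a Riesz product with $j$ factors near $je_1$. The $L^1$ norms of these pieces decay geometrically, while their $L^2$ norms grow geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(ii)}]
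It is enough to treat $\beta=\alpha$. Fix $\kappa=0.99$, so that $9\kappa^4/8>1$. Fix an integer $n\geq10$ with $n^\alpha\geq1000$. Constants may depend on $n$.

\emph{Step 1: the symbol.} Let $g$ be smooth and radial, with $g\asymp\jb\xi^\alpha$, $|\nabla g|\leq C\jb\xi^{\alpha-1}$, $g(0)=1$, and $g=n^{k\alpha}$ on $4n^k\leq|\xi|\leq8n^k$ for all $k\geq1$. Then
\[
G(\xi)=1+\frac{g(\xi)}{\kappa+\kappa^{-1}-2\cos\xi_1}
\]
satisfies Assumption~\ref{as:G} with $\beta=\alpha$.

\emph{Step 2: a periodic recursion.} Put $\Pi_0=\Delta_0=1$ and
\[
\Pi_k=\prod_{i=1}^k\bigl(1+\tfrac12\cos(2\pi n^ix_1)\bigr),\qquad \Delta_k=\Pi_k-\Pi_{k-1},\qquad \Sigma_j=\sum_{k=0}^j\kappa^k\Pi_k.
\]
For $k\geq1$ we have $|\Delta_k|\leq\frac12\Pi_{k-1}\leq\Pi_k$, and the frequencies of $\Delta_k$ have length in $[5n^k,7n^k]$. Hence $g(D)\Delta_k=n^{k\alpha}\Delta_k$ for all $k\geq0$. Also $\Sigma_j\leq\Sigma_{j+1}\leq\frac52\Sigma_j$. With $\Sigma_{-1}=0$ and $\zeta_0=1$, define
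\begin{gather*}
F_j=\sum_{k=0}^j\kappa^k\Delta_k=(1-\kappa)\Sigma_{j-1}+\kappa^j\Pi_j,\qquad j\geq0,\\
\Theta_j=n^{-j\alpha}(F_{j-1}-\kappa^j\Delta_j),\qquad \zeta_j=\zeta_{j-1}-g(D)\Theta_j,\qquad j\geq1.
\end{gather*}
Then $(1-\kappa)\Sigma_j\leq F_j\leq\Sigma_j$, and
\begin{gather*}
(1-\kappa)\Sigma_{j-1}\leq n^{j\alpha}\Theta_j\leq\tfrac32\Sigma_{j-1},\\
|\zeta_j-F_j|=\Bigl|\sum_{k<j}\kappa^k\Delta_k\sum_{l=1}^{j-k}n^{-l\alpha}\Bigr|\leq\frac{\Sigma_j}{n^\alpha-1}.
\end{gather*}
Set $Z_j=\kappa^j\zeta_j$ and $u_j=\kappa^{j-1}(\Theta_j-\kappa^2\Theta_{j+1})$. By the choice of $n$ these functions are positive, and
\begin{equation}\label{sizes}
Z_j\asymp\kappa^j\Sigma_j\asymp n^{j\alpha}u_j.
\end{equation}
The definition of $\zeta_j$ gives the exact relation
\begin{equation}\label{recur}
g(D)u_j=Z_{j-1}-(\kappa+\kappa^{-1})Z_j+Z_{j+1},\qquad j\geq1.
\end{equation}
From $|\nabla\Pi_k|\leq Cn^k\Pi_k$ and \eqref{sizes} we also get $|\nabla Z_j|\leq Cn^jZ_j$ and $|\nabla u_j|\leq Cn^ju_j$.

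\emph{Step 3: an element of the domain.} Define $V=V(x_1)$ by $V=1+Z_j/u_j$ for $|x_1-j|\leq\frac14$, $j\geq1$. Extend it continuously, as an affine function in the gaps and as a constant for $x_1\leq\frac34$. Then $V\asymp n^{j\alpha}$ and $|\nabla V|\leq Cn^jV$ for $|x_1-j|\leq1$. In particular $V$ is moderate.

Let $0\leq\chi\leq1$ be smooth, supported in $|x|<\frac14$, and equal to $1$ for $|x|\leq\frac15$. Put $\chi_j=\chi(\cdot-je_1)$ and
\[
u=\sum_{j\geq1}\chi_ju_j,\qquad Z=(V-1)u=\sum_{j\geq1}\chi_jZ_j.
\]
Here $Z\in L^1$, because $Z_j$ is positive and periodic with mean at most $\kappa^j$.

If $\eta$ is a frequency of $\Delta_k$, $k\geq1$, then $g$ is constant within distance $n^k$ of $\eta$. Thus
\[
\norm{[g(D),\chi_j]\e^{\I\eta\cdot x}}=\norm{(g(\cdot+\eta)-g(\eta))\widehat\chi}\leq Cn^{-k},
\]
and this bound also holds for $k=0$. The Fourier coefficients of $\Delta_k$ have $\ell^1$ norm at most $(3/2)^k$, and $u_j$ is a combination of the $\Delta_k$ with coefficients $O(n^{-j\alpha})$. Hence
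\begin{equation}\label{commsmall}
\norm{[g(D),\chi_j]u_j}\leq Cn^{-j\alpha}.
\end{equation}
By \eqref{sizes}--\eqref{commsmall} and $\Sigma_j\leq3(3/2)^j$, we have $\fh(\chi_ju_j)\leq C(9/4)^jn^{-j\alpha}$. So $u$ lies in the form domain. The $Z_j$ are $1$-periodic, so \eqref{recur} gives
\[
g(D)u+(\kappa+\kappa^{-1}-2\cos D_1)Z=\chi_1Z_0-\chi_0Z_1+\sum_{j\geq1}[g(D),\chi_j]u_j\in L^2.
\]
Dividing in Fourier space shows that the distribution $G(D)u+Vu$ is in $L^2$. Test functions form a core for $\fh$: first mollify, using that $V$ is moderate, and then cut off. Therefore $u$ is in the domain of $H$.

\emph{Step 4: perturbations which vanish on a lattice.} Let $h_j=n^{-j\alpha/\theta}\leq n^{-j}$. For a set $A$ of positive integers define
\[
Y_j=\chi_j\sin^2(\pi x_1/h_j),\qquad V^A=V\Bigl(1+\sum_{j\in A}Y_j\Bigr).
\]
We mark the associated objects by a superscript $A$. For $|x_1-j|\leq1$ we have $V^A\asymp h_j^{-\theta}$ and $|\nabla V^A|\leq Ch_j^{-1}V^A$. So $V^A$ is moderate, and in this region
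\[
|V^A(x)^{-1}-V^A(y)^{-1}|\leq Ch_j^\theta\min\{1,|x-y|/h_j\}\leq C|x-y|^\theta.
\]
Hence $1/V^A\in C^\theta$ for every $A$.

The function $\Pi_j^2$ has period $1/n$. Its mean is at least $(9/8)^j$, since each factor has non-negative Fourier coefficients and mean $9/8$. It changes by at most a bounded factor over a distance $h_j$. Using \eqref{sizes} and $\Sigma_j\geq\kappa^j\Pi_j$, we obtain
\begin{equation}\label{energy}
\int VY_j|u|^2\di x\geq cn^{-j\alpha}(9\kappa^4/8)^j=ch_j^{\theta-2\eps},
\end{equation}
where the last equality defines $\eps>0$.

Let $A$ be finite, $j>\max(A\cup\{0\})$, and $A'=A\cup\{j\}$. Then $V^A-V$ is bounded, so $f=H^Au$ belongs to $\cH$. The operator $B=(R^A)^{1/2}VY_j(R^A)^{1/2}$ satisfies $0\leq B\leq I$. Hence
\[
R^A-R^{A'}=(R^A)^{1/2}B(I+B)^{-1}(R^A)^{1/2}\geq\tfrac12R^AVY_jR^A.
\]
Test this with $f$, use \eqref{energy}, and change the spectral parameter as in \eqref{changez}. The result is
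\[
\norm{R^A(z)-R^{A'}(z)}\geq c_Ah_j^{\theta-2\eps}.
\]
But $Y_j$ vanishes on $h_j\bZ^d$, so $H^A_{h_j}=H^{A'}_{h_j}$. By the triangle inequality, for all large $j$,
\begin{equation}\label{bad}
E_{h_j}(z)>h_j^{\theta-\eps}
\end{equation}
holds for at least one of the potentials $V^A$ and $V^{A'}$.

\emph{Step 5: a single potential.} If $A''$ is obtained from $A$ by adding any set of integers larger than $T$, then for $\phi\in\cH$,
\[
\fh^{A''}(R^{A''}\phi-R^A\phi)\leq\int_{x_1>T-1}V|R^A\phi|^2\di x\to0\qquad(T\to\infty).
\]
The same holds on each fixed lattice. The resolvents thus converge strongly, and the operator norm is lower semicontinuous under strong convergence. Consequently, for a fixed $j$, the strict inequality \eqref{bad} survives the addition of any set of sufficiently large integers. Start from $A=\emptyset$ and repeat Step~4, each time with $j$ beyond all earlier thresholds. For the union of the resulting sets, \eqref{bad} holds for infinitely many $j$.
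\end{proof}

\section{Spectral estimates}\label{sec:spec}

The spectra do not depend on the embedding, so the parameter $\nu$ disappears from their comparison. We keep the normalization $G,V\geq1$ and write $\mathrm{d_H}$ for the Hausdorff distance.

\begin{corollary}
Under Assumptions~{\rm\ref{as:G}} and~{\rm\ref{as:V}}, for all sufficiently small $h$,
\[
\mathrm{d_H}\bigl(\sigma(H_h^{-1}),\sigma(H^{-1})\bigr)\leq Ch^{\min\{\gamma_0,\theta\}}.
\]
Under the hypotheses of Theorem~{\rm\ref{thm:C}} and \eqref{riemann}, this distance tends to zero.
\end{corollary}
\begin{proof}
The spectra of two bounded self-adjoint operators are at Hausdorff distance at most the norm of their difference. The spectrum of $S_h^*R_hS_h$ is $\sigma(R_h)\cup\{0\}$. Since $H_h\geq G_h(D)$, we have $\dist(0,\sigma(R_h))\leq1/G(2e_1/h)$. The distance in question is therefore at most $\tE_h+1/G(2e_1/h)$. Now use \eqref{main} or the proof of Theorem~\ref{thm:C}.
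\end{proof}

\end{document}
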